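\documentclass{iopart}
\usepackage{iopams}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{Decoherence of arbitrary states into solitonic pointer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that collisional decoherence turns every initial state of a free particle into a mixture of localized wave packets, weighted by their overlaps with the initial state. The error decays exponentially, uniformly in the state, and on a time scale that is optimal up to a constant. The packets may be taken to be the solitons of the nonlinear pointer state equation whenever these exist. We construct the solitons for frequent collisions in any dimension, show that they are asymptotically stable, and determine their width. In a thin three-dimensional gas we find that there are none.
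\end{abstract}

\section{Introduction}

An environment that keeps scattering off a particle favours certain wave functions over others. These {\em pointer states\/} survive for a comparatively long time, while the coherence between distinct ones is quickly lost \cite{zurek,joos}. To establish this picture for a given master equation, one must identify the states and show that an arbitrary initial state becomes a mixture of them, with probabilities that can be read off at the initial time.

This has been achieved for linear coupling to the environment. Minimizing the entropy production \cite{zhp} and looking for solitons of an associated nonlinear equation \cite{diosi,gisin,dk1} both lead to Gaussian packets. Every state is an exact mixture of Gaussians after a finite time \cite{dk2,eisert}, and Riedel has shown that the evolution then amounts to a measurement followed by the preparation of a Gaussian state \cite{riedel}. More general Lindblad equations have been treated semiclassically for initial mixtures of Gaussian states \cite{hrr}.

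Less is known if the environment acts through discrete collisions \cite{gallis}. Busse and Hornberger found numerically that the nonlinear equation then has non-Gaussian solitons in one dimension, and identified them as the pointer states \cite{bh1,bh2}. They obtained the statistical weights for superpositions of narrow, non-overlapping packets, analytically for two packets and numerically for more. A martingale argument for any number of separated packets was later given for Brownian motion \cite{soergel}, and the effect of collisions on Wigner negativity was studied in \cite{layton}. To our knowledge, neither the existence of the solitons nor the decay of a general state into them has been proved. The exact Gaussian arguments do not carry over, since the solitons are not Gaussian and since the particle escapes all collisions with nonzero probability.

In this paper we settle both points for frequent collisions, in any dimension. We construct stable solitons and show that the full evolution differs from a measurement and preparation in the soliton basis by at most $Ce^{-ct/t_{\rm dec}}$, for all initial states. The bound extends to any collision rate and any exponentially localized packet. Its main ingredient is a deconvolution that preserves positivity up to an exponentially small error. We then show that $t_{\rm dec}$ is optimal up to a constant, and we correct the width estimates of \cite{bh1} in the limits of frequent and of rare collisions.

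\section{The pointer basis}

Consider a particle in $d$ dimensions and set $\hbar=1$. For a phase space point $z=(z_x,z_p)$ let $\T_z=\exp[i(z_p\cdot\mathsf{x}-z_x\cdot\mathsf{p})]$. The translates $|\pi_z\rangle=\T_z|\pi\rangle$ of a normalized wave function define projectors $\Pp_z$ with $\int\dd z\,\Pp_z=(2\pi)^d\,\mathsf{I}$. We compare the solution $e^{\mathcal{L}t}\rho_0$ of the master equation with the mixture
\begin{equation}
\mathcal{M}_t\rho_0=\int\frac{\dd z}{(2\pi)^d}\,\mathrm{Tr}(\rho_0\Pp_z)\int\nu_t(\dd w)\,\Pp_{S_tz+w}\,.
\label{mix}
\end{equation}
Here $S_t$ is the classical free flight and $\nu_t$ is a probability measure independent of $\rho_0$. A packet is thus selected according to its initial overlap with $\rho_0$, and is then displaced classically without changing its shape.

We measure the error in the diamond norm $\|\cdot\|_\diamond$. This is the largest trace norm error over all initial states, including those entangled with another system. A small value of $\|e^{\mathcal{L}t}-\mathcal{M}_t\|_\diamond$ is a quantitative form of the definition of a pointer basis proposed in \cite{bh1}.

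\section{Collisional decoherence}

Let collisions occur at rate $\gamma$, with an even momentum transfer density $G$ of covariance $\sigma_G^2\mathsf{I}$. Measuring time in units of $1/\gamma$ and length in units of $\hbar/\sigma_G$, the master equation of a free particle reads \cite{gallis}
\begin{equation}
\mathcal{L}\rho=-i[\mathsf{H},\rho]+\int\dd q\,G(q)\,e^{iq\cdot\mathsf{x}}\rho\, e^{-iq\cdot\mathsf{x}}-\rho\,,
\end{equation}
with $\mathsf{H}=\kappa\mathsf{p}^2/2$ and $\kappa=\sigma_G^2/m\hbar\gamma$. We assume that $G$ has an exponential moment, and that $G\geq w_G\,g$ for some $w_G>0$ and some centred Gaussian density $g$ of covariance $v_G\mathsf{I}$. This covers the Gaussian model of \cite{bh1}, the Ghirardi--Rimini--Weber master equation \cite{grw}, and the hard-sphere gas of section~\ref{s3d}. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $G$ and $d$.

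Write $\U_t=e^{-i\mathsf{H}t}$ and $S_tz=(z_x+\kappa tz_p,z_p)$, so that $\U_t\T_z\U_t^\dag=\T_{S_tz}$. Expanding in the number of collisions gives the exact solution
\begin{equation}
e^{\mathcal{L}t}\rho=\int\mu_t(\dd w)\,\T_w\U_t\rho\,\U_t^\dag\T_w^\dag\,,
\label{exact}
\end{equation}
where $\mu_t$ is the law of $w=\sum_i(\kappa tu_iq_i,q_i)$. The number of terms is Poisson distributed with mean $t$, the $u_i$ are uniform on $[0,1]$, and the $q_i$ have density $G$, all independently.

Let $K(x)=\int\dd q\,G(q)e^{iq\cdot x}$, and let $F=1-K$ be the localization rate. The nonlinear pointer state equation is \cite{bh1}
\begin{equation}
\partial_t\psi=-i\mathsf{H}\psi-\left(W-\langle W\rangle_\psi\right)\psi\,,\qquad W=F*|\psi|^2.
\label{nl}
\end{equation}
By a {\em soliton\/} we mean a normalized $\pi\in H^2(\mathbb{R}^d)$ that is stationary up to a phase,
\begin{equation}
\left(\mathsf{H}-iF*|\pi|^2\right)\pi=\lambda\pi\,,\qquad\lambda\in\mathbb{C}.
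\label{sol}
\end{equation}
By Galilei covariance $\pi_{S_tz}$ then solves (\ref{nl}), up to a phase, for every $z$.

\section{Soliton basis}\label{ssol}

We call a packet {\em localized\/} on the scales $\xi$ and $\eta$, and assign to it a time $t_\pi$, according to
\begin{equation}
\fl\langle e^{|\mathsf{x}|/\xi}\rangle_\pi\leq2\,,\qquad\langle e^{|\mathsf{p}|/\eta}\rangle_\pi\leq2\,,\qquad t_\pi=\max\left\{1,\eta^2,(\xi/\kappa)^{2/3}\right\}.
\label{loc}
\end{equation}
By Jensen's inequality, any finite exponential moments imply (\ref{loc}) on suitable scales.

{\em Every soliton is localized, whatever the value of $\kappa$.} To see this, put $V=K*|\pi|^2$ and $\zeta=\lambda+i$, so that (\ref{sol}) becomes
\begin{equation}
(\mathsf{H}-\zeta)\pi=-iV\pi\,,\qquad\IM\zeta=\int\dd q\,G(q)\,|\langle e^{iq\cdot\mathsf{x}}\rangle_\pi|^2>0\,.
\label{bs}
\end{equation}
The convolution kernel of $(\mathsf{H}-\zeta)^{-1}$ is integrable against $e^{b|x|}$ for small $b$. With $f=\min(e^{b|x|},k)$, Young's inequality therefore gives $\|f\pi\|\leq C_\pi\|Vf\pi\|$. Since $V$ vanishes at infinity, the right-hand side is at most $\|f\pi\|/2$ plus a constant independent of $k$. Hence $e^{b|x|}\pi\in L^2$. In momentum space (\ref{bs}) implies $|\hat\pi|\leq|\kappa p^2/2-\zeta|^{-1}\,G*|\hat\pi|$, with a prefactor that vanishes at infinity. The same argument gives $e^{b|p|}\hat\pi\in L^2$ for every $b$ with $\int G e^{b|q|}\dd q<\infty$.

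Next we show that solitons exist. {\em For all sufficiently small $\kappa$ there is an even soliton with}
\begin{equation}
\xi\leq C\kappa^{1/4},\qquad\eta\leq C\kappa^{-1/4},\qquad t_\pi\leq C\kappa^{-1/2}.
\label{scales}
\end{equation}
{\em In the variable $y=x/\kappa^{1/4}$ it tends in $L^2$, as $\kappa\to0$, to the Gaussian $\varphi_0\propto e^{-\omega y^2/2}$ with $\omega=e^{-i\pi/4}$.} This limit is the pointer state of the linear model \cite{dk1}.

Put $\epsilon=\kappa^{1/4}$, $x=\epsilon y$ and $\tau=\epsilon^2t$. This replaces $\kappa$ by $1$ and $F$ by $F_\epsilon(y)=\epsilon^{-2}F(\epsilon y)$. Let $\mathcal{C}$ be the set of even probability measures $n$ with $\int e^{2|y|}\dd n\leq R_1$, where $R_1$ is fixed below and depends only on $d$. For $n\in\mathcal{C}$ define
\begin{equation}
W=F_\epsilon*n\,,\qquad U=W-W(0)\,,\qquad A=-\frac12\Delta-iU\,.
\end{equation}
We have $0\leq F_\epsilon\leq y^2/2$. The Hessian of $F_\epsilon$ has norm at most one and tends to the identity locally uniformly. Since $\nabla W(0)=0$, it follows that $U\to y^2/2$ locally uniformly, and uniformly on $\mathcal{C}$. For large $|y|$, the bound $F(x)\geq c\min(x^2,1)$ gives $W\geq c\min(y^2,\epsilon^{-2})$, while $W(0)\leq R_1$. Thus for every $M>0$,
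\begin{equation}
U(y)\geq\min(y^2/2,M)-1\qquad\mbox{for all $n\in\mathcal{C}$, if $\epsilon$ is small enough.}
\label{conf}
\end{equation}

The limit $A_0=-\frac12\Delta-iy^2/2$ is the complex harmonic oscillator. It has compact resolvent and eigenvalues $\omega(j+d/2)$, $j=0,1,\ldots$, with the algebraic multiplicities of the real oscillator \cite{davies}. The convergence $A\to A_0$ holds in the norm resolvent sense, uniformly on $\mathcal{C}$. Indeed,
\begin{equation}
(\RE-\IM)\langle u|Au\rangle=\frac12\|\nabla u\|^2+\langle u|Uu\rangle\,,
\label{form}
\end{equation}
so $A+2$ is invertible. Take any sequence $\epsilon\to0$, $n\in\mathcal{C}$, and functions $f_\epsilon$ converging weakly to $f$. By (\ref{conf}) and (\ref{form}), the functions $(A+2)^{-1}f_\epsilon$ are bounded in $H^1$ and tight, hence precompact in $L^2$. Every limit point lies in the form domain of $A_0$ and solves $(A_0+2)u=f$. As $(A_0+2)^{-1}$ is compact, this is norm convergence.

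For small $\epsilon$ the operator $A$ therefore has exactly one eigenvalue $\lambda$ within distance $1/2$ of $\lambda_0=\omega d/2$, and it is algebraically simple \cite{kato}. Its normalized eigenfunction $\varphi$ tends to $\varphi_0$ for a suitable choice of phase, and is therefore even.

To bound the tails we use Agmon's method \cite{agmon}. Let $u=e^f\varphi$ with $f=\min(|y|,k)$. Applying $\RE-\IM$ to $\langle e^{2f}\varphi|(A-\lambda)\varphi\rangle=0$ gives
\begin{equation}
\fl\frac12\|\nabla u\|^2+\langle u|Uu\rangle=\frac12\|u\nabla f\|^2+\IM\langle u|\nabla f\cdot\nabla u\rangle+(\RE\lambda-\IM\lambda)\|u\|^2,
\end{equation}
and hence $\langle u|Uu\rangle\leq(d+2)\|u\|^2$. By (\ref{conf}), $U\geq-1$ everywhere and $U\geq d+3$ for $|y|>R_0=\sqrt{2d+8}$. It follows that $\|u\|^2\leq(d+4)e^{2R_0}$, which we take as the definition of $R_1$. Letting $k\to\infty$ shows that $n\mapsto|\varphi|^2$ maps $\mathcal{C}$ into itself.

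The set $\mathcal{C}$ is convex and weakly compact. The map is continuous, because weak convergence of $n$ implies uniform convergence of $W$ at fixed $\epsilon$. By the Schauder--Tychonoff theorem it has a fixed point. This is the soliton, and it has $\xi\leq C\epsilon$.

It remains to bound $\eta$. For a unit vector $\beta$ and small $\epsilon$, the function $\varphi_\beta=e^{\beta\cdot\mathsf{p}}\varphi$ lies in $H^2$, by the first result of this section. It solves the eigenvalue equation with $U(y-i\beta)$ in place of $U(y)$. The second derivatives of $W$ are uniformly bounded on this strip, and $|\nabla W|^2\leq2W$ since $W\geq0$ and its Hessian has norm at most one. Therefore
\begin{equation}
\sqrt2\,|U(y-i\beta)-U(y)|\leq2\sqrt{W(y)}+C\leq U(y)+C'.
\end{equation}
Equation (\ref{form}) now yields $\int(p^2-C)e^{2\beta\cdot p}|\hat\varphi|^2\dd p\leq0$. Splitting the integral at $p^2=C+1$ bounds $\|\varphi_\beta\|$ uniformly in $\epsilon$. Hence $\eta\leq C/\epsilon$, which completes the proof of (\ref{scales}).

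\section{Stability of the solitons}

The solitons just constructed attract all nearby states. {\em For sufficiently small $\kappa$, every solution of (\ref{nl}) that starts close enough in $L^2$ to one of the $\pi_z$ satisfies}
\begin{equation}
\big\||\psi_t\rangle\langle\psi_t|-\Pp_{S_tz_\infty}\big\|_1\leq C_\kappa\,e^{-\sqrt\kappa\,t}
\label{stab}
\end{equation}
{\em for some $z_\infty$.} The size of the neighbourhood may depend on $\kappa$.

We keep the scaled variables. Up to a scalar factor, (\ref{nl}) is equivalent to
\begin{equation}
\partial_\tau u=-i\left(-\frac12\Delta-i\,\frac{F_\epsilon*|u|^2}{\|u\|^2}-\lambda+iW(0)\right)u\,,
\end{equation}
where $W(0)$ and $\lambda$ refer to the soliton. Since $F_\epsilon$ is bounded, this defines a smooth flow on $L^2\setminus\{0\}$, with fixed point $\varphi$. Its linearization is the real-linear operator $\mathcal{J}=-i(A-\lambda)+B$, where
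\begin{equation}
Bv=-(F_\epsilon*\delta n)\,\varphi\,,\qquad\delta n=2\,\RE(\bar\varphi v)-2|\varphi|^2\RE\langle\varphi|v\rangle\,.
\end{equation}
Spectral statements refer to its complexification.

One checks that $\mathcal{J}$ annihilates $\varphi$, $i\varphi$ and $\partial_l\varphi$, and maps $iy_l\varphi$ to $-\partial_l\varphi$. It is thus nilpotent on the real span $\mathcal{Z}$ of these $2d+2$ independent functions. This span is the tangent space to the manifold of states $a\varphi_z$ with $a\in\mathbb{C}$.

The uniform tail bound gives $(1+y^2)\varphi\to(1+y^2)\varphi_0$ in $L^2$. Hence $B$ converges in norm to the operator $B_0$ formed with $F_0=y^2/2$ and $\varphi_0$, and $\mathcal{J}\to\mathcal{J}_0$ in the norm resolvent sense. Because $\int\delta n=0$, the function $F_0*\delta n$ is affine. So $B_0$ maps into the complex span of $\varphi_0$ and $y_l\varphi_0$, which is the space $\mathcal{Z}$ at $\epsilon=0$ and also the spectral subspace of $A_0$ for $j\leq1$. The remaining spectrum of $\mathcal{J}_0$ thus consists of the numbers $-i\omega j$, $j\geq2$, and their conjugates. Their real parts are at most $-\sqrt2$. It follows that in any fixed bounded part of the half-plane $\RE s\geq-5/4$, the space $\mathcal{Z}$ accounts for the entire spectrum of $\mathcal{J}$ when $\epsilon$ is small.

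To control large $|s|$ we show that $\|(A-\zeta)^{-1}\|\to0$ if $\epsilon\to0$ and $|\zeta|\to\infty$ with $\IM\zeta$ bounded below. The essential spectrum of $A$ lies on the line $\IM\zeta=W(0)-\epsilon^{-2}$, so only eigenvalues can occur in this region. If the claim failed, there would be a sequence of unit vectors $u$ with $(A-\zeta)u$ bounded. The imaginary part of $\langle u|(A-\zeta)u\rangle$ shows that $\IM\zeta$ and $\langle u|Uu\rangle$ are bounded. The real part gives $\|\nabla u\|^2=k^2+O(1)$ with $k^2=2\,\RE\zeta\to\infty$. Moreover, $(\Delta+k^2)u$ is bounded in $L^2$ on every fixed ball.

Test this function against $\theta u$ and $a\cdot\nabla u$, for a real function $\theta$ and a real vector field $a$, both smooth and compactly supported. Integration by parts gives
\begin{equation}
\fl\int\theta\left(|\nabla u|^2-k^2|u|^2\right)=O(k)\,,\qquad\sum_{j,l}\int\partial_ja_l\,\RE(\partial_l\bar u\,\partial_ju)=O(k)\,,
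\end{equation}
where the first relation, with $\theta={\rm div}\,a$, has been used in the second. Choose $a=y$ for $|y|\leq2R$, with derivatives bounded independently of $R$. Choose $\theta\geq-C$ below the lowest eigenvalue of the symmetric part of $\partial_ja_l$, with $\theta=1$ for $|y|\leq R$. Then $\int\theta|u|^2\leq O(1/k)$, that is,
\begin{equation}
\int_{|y|\leq R}|u|^2\leq C\int_{|y|>R}|u|^2+O(1/k)\,.
\end{equation}
By (\ref{conf}) the upper limit of the right-hand side is $O(R^{-2})$. For large $R$ this contradicts $\|u\|=1$.

Since $B$ is uniformly bounded, a Neumann series now bounds the resolvent of $\mathcal{J}$ for large $|s|$. On the spectral complement of $\mathcal{Z}$ the resolvent is therefore bounded in the whole half-plane $\RE s\geq-5/4$. For a semigroup on a Hilbert space this implies $\|e^{\tau\mathcal{J}}\|\leq C_\kappa e^{-5\tau/4}$ on that complement, by the Gearhart--Pr\"uss theorem \cite{gp}.

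Finally, fix $T$ so that $e^{T\mathcal{J}}$ composed with the projection on the complement has norm below $e^{-T}/4$. By covariance, a normalized state at small distance $\delta$ from the manifold may be taken proportional to $\varphi+v$ with $\|v\|\leq2\delta$. After time $T$ it has become $\varphi+e^{T\mathcal{J}}v+O(\delta^2)$. The component in $\mathcal{Z}$ is tangent to the manifold, so the new distance is at most $e^{-T}\delta$, and the label $z$ deviates from free flight by $O(\delta)$. Under iteration these deviations decrease geometrically, while free flight amplifies them only linearly in time. They therefore sum to a limiting label $z_\infty$, and (\ref{stab}) follows.

\section{Statistical weights}\label{smain}

We now come to the main result. {\em Let $\kappa>0$ be arbitrary, and let $\pi$ be any localized packet with $\langle\mathsf{x}\rangle_\pi=\langle\mathsf{p}\rangle_\pi=0$. For every $t>0$ there is a probability measure $\nu_t$ such that}
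\begin{equation}
\|e^{\mathcal{L}t}-\mathcal{M}_t\|_\diamond\leq C\,e^{-ct/t_\pi}.
\label{main}
\end{equation}
{\em If one takes for $\nu_t$ the classical collision law $\mu_t$, the error is at most $Ct_\pi/t$.}

By section~\ref{ssol} this applies to every soliton, after a translation that only shifts the labels. For the solitons in (\ref{scales}) the error is at most $Ce^{-c\sqrt\kappa\,t}$. Both bounds are trivial for $t<t_\pi$, so we assume $t\geq t_\pi$.

First we reduce the claim to one about probability measures, as done for Gaussian states in \cite{riedel}. For unit vectors $\pi$ and $\chi$, the orthogonality relations of the Weyl operators give \cite{werner}
\begin{equation}
\fl\int\frac{\dd z}{(2\pi)^d}\langle\chi_z|\rho|\chi_z\rangle\,\Pp_z=\int\dd w\,Q(w)\,\T_w\rho\,\T_w^\dag\,,\qquad Q(w)=\frac{|\langle\pi|\T_w|\chi\rangle|^2}{(2\pi)^d}\,.
\end{equation}
The probability density $Q$ has the characteristic function
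\begin{equation}
\int\dd w\,Q(w)\,e^{i(\alpha\cdot w_x+\beta\cdot w_p)}=\langle e^{i(\alpha\cdot\mathsf{x}+\beta\cdot\mathsf{p})}\rangle_\pi\,\langle e^{-i(\alpha\cdot\mathsf{x}+\beta\cdot\mathsf{p})}\rangle_\chi\,.
\label{char}
\end{equation}
Taking $\chi=\U_t\pi$ and $\rho=\U_t\rho_0\U_t^\dag$ shows that $\mathcal{M}_t$ has the form (\ref{exact}) with $\nu_t*Q$ in place of $\mu_t$. Hence
\begin{equation}
\|e^{\mathcal{L}t}-\mathcal{M}_t\|_\diamond\leq\|\mu_t-\nu_t*Q\|_1\,,
\label{tv}
\end{equation}
with the total variation norm on the right. From now on we express all three measures in the coordinates $(w_x/\kappa t,w_p)\in\mathbb{R}^{2d}$, which leaves this norm unchanged.

Second, $Q$ has exponential tails on the scale $\sqrt{t_\pi}$. By the Weyl relations,
\begin{equation}
\langle e^{is(\alpha\cdot\mathsf{x}+\beta\cdot\mathsf{p})}\rangle_\pi=e^{is^2\alpha\cdot\beta/2}\langle\pi|e^{is\alpha\cdot\mathsf{x}}e^{is\beta\cdot\mathsf{p}}|\pi\rangle\,.
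\end{equation}
If $2|\alpha|\xi<1$ and $2|\beta|\eta<1$, the right-hand side is analytic in a strip containing $|\IM s|\leq1$. A characteristic function that is analytic in such a strip is given there by its defining integral \cite{lukacs}. Setting $s=-i$ and using (\ref{loc}) thus gives $\langle e^{\alpha\cdot\mathsf{x}+\beta\cdot\mathsf{p}}\rangle_\pi\leq2$.

Let $X$ have the law $Q$, and write $\Phi(\theta)=\E\,e^{\theta\cdot X}$ for $\theta=(\theta_1,\theta_2)$. Then (\ref{char}) yields
\begin{equation}
\Phi(\theta)=\langle e^{\theta_1\cdot\mathsf{x}/\kappa t+\theta_2\cdot\mathsf{p}}\rangle_\pi\,\langle e^{-\theta_1\cdot\mathsf{x}/\kappa t-(\theta_1+\theta_2)\cdot\mathsf{p}}\rangle_\pi\,.
\end{equation}
Both $\eta$ and $\xi/\kappa t$ are at most $\sqrt{t_\pi}$. Hence $\Phi(\theta)\leq4$ for real $|\theta|\leq1/(3\sqrt{t_\pi})$, and
\begin{equation}
\E\,X=0\,,\qquad\E\,e^{|X|/\ell}\leq2\qquad\mbox{with }\ell=C\sqrt{t_\pi}\,.
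\label{tail}
\end{equation}

Third, $\mu_t$ nearly contains a wide Gaussian factor. Since $G\geq w_Gg$, we may mark each collision with probability $w_G$ and draw its kick from $g$. Condition on the times, the marks and the unmarked kicks. The vector $\sum_i(u_iq_i,q_i)$ is then Gaussian, with covariance $v_G\sum(u_i,1)^{\rm T}(u_i,1)\otimes\mathsf{I}$, where the sum runs over the marked collisions.

A pair of marked collisions with $u\leq1/3$ and $u'\geq2/3$ contributes a $2\times2$ matrix of determinant at least $1/9$ and trace at most $4$. Its eigenvalues are thus at least $1/36$. The number of marked collisions in each of the two intervals is Poisson distributed with mean $w_Gt/3$. By the Chernoff bound there are at least $w_Gt/6$ disjoint pairs, except with probability $2e^{-w_Gt/24}$. Consequently there is a probability measure $\mu'$ with
\begin{equation}
\|\mu_t-g_\sigma*\mu'\|_1\leq4e^{-w_Gt/24},\qquad\sigma^2=v_Gw_Gt/216\,,
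\label{factor}
\end{equation}
where $g_\sigma$ is the centred Gaussian density of covariance $\sigma^2\mathsf{I}$ on $\mathbb{R}^{2d}$.

It remains to divide $g_\sigma$ by $Q$. This cannot be done exactly, since by Cram\'er's theorem a Gaussian has only Gaussian factors \cite{lukacs}. However, {\em (\ref{tail}) implies that there is a probability measure $\nu$ with}
\begin{equation}
\|g_\sigma-\nu*Q\|_1\leq C\exp\left(-\sigma^2/512\,\ell^2\right).
\label{deconv}
\end{equation}
We use van Cittert's series \cite{cittert}, truncated at an order for which its negative part is still negligible. Put $r=1/4\ell$ and $s=r\sigma$. We may assume that $s$ is large. Define
\begin{equation}
h_j=(\delta-Q)^{*j}*g_\sigma\,,\qquad h=\sum_{j=0}^{J-1}h_j\,,\qquad J=\lfloor s^2/32\rfloor\,,
\end{equation}
where $\delta$ is the unit mass at the origin. Then $\int h=1$ and $h*Q=g_\sigma-h_J$.

By (\ref{tail}) and Jensen's inequality, $\E\,e^{r|X|}\leq2^{1/4}<5/4$. For complex $\theta$ this gives $|1-\Phi(\theta)|\leq1/4$ if $|\theta|\leq r$, and $|1-\Phi(\theta)|\leq e$ if $|\RE\theta|\leq r$. Let $\mathcal{N}$ be a standard normal vector. From the identity $g_\sigma(y-x)=g_\sigma(y)\,\E\exp[x\cdot(y/\sigma^2+i\mathcal{N}/\sigma)]$ we obtain
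\begin{equation}
h_j(y)=g_\sigma(y)\,\E\left[1-\Phi\left(y/\sigma^2+i\mathcal{N}/\sigma\right)\right]^j
\end{equation}
on the ball $|y|\leq r\sigma^2/2$. There the argument of $\Phi$ has modulus at most $r$ unless $|\mathcal{N}|>s/2$. Since $\E\,e^{|\mathcal{N}|^2/4}=2^d$, that event has probability at most $p=2^de^{-s^2/16}$. Hence
\begin{equation}
|h_j(y)|\leq\left(4^{-j}+e^jp\right)g_\sigma(y)\qquad\mbox{for }|y|\leq r\sigma^2/2\,.
\label{inside}
\end{equation}
Outside the ball we use $|h_j|\leq(\delta+Q)^{*j}*g_\sigma$ and Markov's inequality with the weight $e^{r|y|/4}$. As $s|\mathcal{N}|/4\leq|\mathcal{N}|^2/4+s^2/16$, this gives
\begin{equation}
\int_{|y|>r\sigma^2/2}|h_j|\leq e^{-s^2/8}\,e^j\,\E\,e^{s|\mathcal{N}|/4}\leq e^jp\,.
\label{outside}
\end{equation}

Our choice of $J$ ensures $\sum_{j\leq J}e^jp\leq Ce^{-s^2/32}$. By (\ref{inside}), $h\geq(2/3-Ce^{-s^2/32})g_\sigma\geq0$ on the ball. By (\ref{outside}), the negative part of $h$ then has mass at most $Ce^{-s^2/32}$. The two estimates also give $\|h_J\|_1\leq Ce^{-s^2/32}$. Taking for $\nu$ the normalized positive part of $h$ proves (\ref{deconv}).

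The choice $\nu_t=\nu*\mu'$, together with (\ref{tv}), (\ref{factor}) and $t_\pi\geq1$, now establishes (\ref{main}). For the choice $\nu_t=\mu_t$, Taylor's formula and $\E\,X=0$ give $\|g_\sigma-g_\sigma*Q\|_1\leq\E|X|^2/\sigma^2\leq Ct_\pi/t$. Combined with (\ref{factor}), this proves the second bound.

\section{Decoherence time and size of the pointer states}

For frequent collisions the solitons reach the regime (\ref{main}) on the time scale
\begin{equation}
t_{\rm dec}=\max\{1,\kappa^{-1/2}\}\,.
\end{equation}
A Gaussian packet of width $\min\{1,\kappa^{1/4}\}$ does so for every $\kappa$. Two lower bounds show that no basis can be faster by more than a constant factor.

{\em Every channel $\mathcal{M}$ consisting of a measurement and a preparation satisfies}
\begin{equation}
\sup_{\rho_0}\|e^{\mathcal{L}t}\rho_0-\mathcal{M}\rho_0\|_1\geq2e^{-t}.
\label{lower}
\end{equation}
Indeed, by (\ref{exact}) the evolved state of $\psi$ has fidelity at least $e^{-t}$ with $\U_t\psi$. For $\mathcal{M}$, the same fidelity averaged over the unit vectors of an $n$-dimensional subspace is at most $2/(n+1)$ \cite{fid}, and $n$ is arbitrary. The exact finite-time decoherence of the linear models is therefore impossible, and the error cannot decay faster than exponentially.

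The second bound selects the widths. {\em Suppose that for every $\rho_0$ the state $e^{\mathcal{L}t}\rho_0$ is within trace norm $1/2$ of some mixture of the $\Pp_z$. Then $\pi$ has probability at least $5/8$ in some momentum ball of radius $3\sqrt{dt}$, and in some position ball of radius $2\kappa\sqrt{dt^3}$. In particular, $t\geq c\kappa^{-1/2}$.}

To see this, take $\rho_0$ with nearly sharp momentum, so that $\langle\mathsf{p}^2\rangle\leq9dt/8$ at time $t$. The momentum ball around the origin then has probability at least $7/8$. It has probability at least $5/8$ in the mixture, and hence in one of the $\Pp_z$. For the position, choose $\U_t\rho_0\U_t^\dag$ sharply localized. The collisions add $d\kappa^2t^3/3$ to $\langle\mathsf{x}^2\rangle$, and the same argument applies. The projectors on the two balls obey $\langle\Pi_x+\Pi_p\rangle\leq1+\|\Pi_x\Pi_p\|$. Bounding this norm by the Hilbert--Schmidt norm \cite{ds} gives $1/4\leq C(\kappa t^2)^{d/2}$, as claimed.

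For small $\kappa$, a basis that works at a time of order $t_{\rm dec}$ must thus be concentrated on the scales (\ref{scales}) of the soliton. Its precise shape is not fixed by the mixture, since (\ref{main}) holds for all localized packets. The uniqueness postulated in \cite{bh1} therefore fails, as it does in linear models \cite{riedel}. What distinguishes the solitons among these packets is the stability (\ref{stab}).

The convergence to $\varphi_0$ and the uniform tail bound also give their width. In physical units, the standard deviation of each position coordinate is
\begin{equation}
\sigma_\pi=\frac{\hbar}{\sigma_G}\left(\frac\kappa2\right)^{1/4}[1+o(1)]\qquad\mbox{as }\kappa\to0\,.
\label{width}
\end{equation}
It does not approach the constant $0.4\,\hbar/\sigma_G$ of the interpolation formula in \cite{bh1}.

The superpositions considered in \cite{bh1} decohere before $t_{\rm dec}$, and (\ref{exact}) covers this regime too. Let $\psi=\sum_{j=1}^Nc_j\pi_{z_j}$ be a normalized superposition of the solitons (\ref{scales}), and let $x_{jk}(s)$ be the position component of $S_s(z_j-z_k)$. {\em For any $N$ and $t\leq t_{\rm dec}$,}
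\begin{eqnarray}
\fl\Big\|e^{\mathcal{L}t}|\psi\rangle\langle\psi|-\sum_j|c_j|^2\Pp_{S_tz_j}\Big\|_1\nonumber\\
\leq\sum_{j\neq k}|c_jc_k|\,e^{-\int_0^tF(x_{jk}(s))\dd s}+C\Big(\sum_j|c_j|\Big)^2\sqrt{t/t_{\rm dec}}\,.
\label{short}
\end{eqnarray}
To prove this, commute $\T_w\U_t$ past $\T_{z_j}$ and $\T_{z_k}$ in each term of (\ref{exact}). This produces a phase whose mean is the exponential in (\ref{short}). The remaining state $\T_w\U_t\pi$ may be replaced by $\pi$, because (\ref{scales}) gives
\begin{equation}
\E\,\|(\T_w\U_t-1)\pi\|\leq C\left(\epsilon t^{1/2}+\epsilon^2t+\epsilon^3t^{3/2}\right)\leq C'\sqrt{t/t_{\rm dec}}\,.
\end{equation}
For separated packets $F\simeq1$. In the window $1\ll t\ll t_{\rm dec}$ such a superposition is therefore a mixture with weights $|c_j|^2$, while each soliton is still almost pure.

\section{Thin gases in 3D}\label{s3d}

The restriction on $\kappa$ in the existence result cannot be dropped in general. {\em In three dimensions there is no soliton if}
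\begin{equation}
\kappa>8\Gamma\,,\qquad\Gamma=\sup_xx^2|K(x)|\,.
\label{none}
\end{equation}
We adapt a known argument for linear Schr\"odinger operators with complex potentials \cite{fkv}. The kernel of $(\mathsf{H}-\zeta)^{-1}$ is bounded in modulus by that of $(2/\kappa)(-\Delta)^{-1}$. By (\ref{bs}), the nonzero function $f=|V|^{1/2}|\pi|$ thus obeys
\begin{equation}
f\leq\frac2\kappa\,|V|^{1/2}(-\Delta)^{-1}|V|^{1/2}f\,.
\end{equation}
Hardy's inequality $|x-y|^{-2}\leq-4\Delta$, averaged over $y$ with weight $|\pi(y)|^2$, gives $|V|\leq-4\Gamma\Delta$ as quadratic forms. Hence $\|f\|\leq(8\Gamma/\kappa)\|f\|$, which is impossible under (\ref{none}).

For Gaussian $G$ this excludes solitons for $\kappa>16/e$. Consider next the self-interacting hard-sphere gas of \cite{bh1}, with thermal wave length $\Lambda_{\rm th}=\hbar\sqrt{2\pi/mk_{\rm B}T}$. In physical units it has $G(q)\propto|q|^{-1}\exp(-q^2/8mk_{\rm B}T)$ and
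\begin{equation}
K(x)=\frac1s\int_0^se^{u^2-s^2}\dd u\,,\qquad s=\frac{2\sqrt\pi\,|x|}{\Lambda_{\rm th}}\,.
\end{equation}
Since $u^2-s^2\leq-s(s-u)$, we have $K\leq s^{-2}$ and $\Gamma\leq\Lambda_{\rm th}^2/4\pi$. Condition (\ref{none}) reads $\hbar/m\gamma>8\Gamma$ in these units. There is thus no soliton if
\begin{equation}
\hbar\gamma<k_{\rm B}T/4\,,\qquad\mbox{that is,}\qquad\ell_{\rm free}>8\Lambda_{\rm th}/\pi\,,
\end{equation}
where $\ell_{\rm free}$ is the mean thermal speed divided by $\gamma$. The thin-gas width of order $\ell_{\rm free}$ proposed in \cite{bh1} therefore does not belong to a solution of (\ref{sol}). Decoherence in the sense of (\ref{main}) still takes place on the time scale $1/\gamma$, for instance into Gaussian packets of width $\Lambda_{\rm th}$.

\section{Conclusion}

Collisional decoherence is exponentially close to a measurement and preparation of localized wave packets, with the initial overlaps as probabilities. This holds for every initial state and every collision rate, on a time scale that is optimal up to a constant. For frequent collisions the packets can be taken to be stable solitons, while in a thin three-dimensional gas no solitons exist.

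Three questions remain open. We have not proved existence in one dimension for all $\kappa$, as suggested by the numerical results of \cite{bh1,bh2}. Our stability result is local, so it does not describe the formation of a soliton from an arbitrary state under (\ref{nl}). Finally, for small $\kappa$ there is a gap between the decay rate $c\sqrt\kappa$ obtained for the solitons in (\ref{main}) and the largest rate allowed by (\ref{lower}).

\end{document}
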